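\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Fus}{\mathrm{Fus}}
\newcommand{\FS}{\mathrm{FSCat}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Sb}{S^1_b}
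\newcommand{\bft}{\mathrm{Bord}^{\mathrm{fr}}_3}
\newcommand{\bftb}{\mathrm{Bord}^{\mathrm{fr}}_{3,\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\xrightarrow{\;\sim\;}}

\begin{document}

\title[Gapped boundary theories: a short proof]{A Short Proof of the Freed--Teleman Theorem on Gapped Boundary Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freed and Teleman showed that a nonzero boundary theory forces a fully
extended Reshetikhin--Turaev theory to be of Turaev--Viro type. We give a
short proof. A retract argument shows that the canonical braided functor from
the category of the circle to the Drinfeld center of the boundary is an
equivalence. This step uses neither the Morita theory of fusion categories
nor the cobordism hypothesis, and it needs only one of the two original
hypotheses on the theory.
\end{abstract}

\maketitle

{\small\tableofcontents}

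Which 3-dimensional topological field theories $F$ have a nonzero topological
boundary theory~$\beta$? Freed and Teleman \cite{FT} settled this question
for fully extended theories of Reshetikhin--Turaev type. Their main theorem
(Theorem~A in \S\ref{sub:main}) says that if $\beta$ exists, then the braided
category $F(\Sb)$ attached to the bounding circle is the Drinfeld center of a
fusion category~$\Phi$. If the codomain of $F$ has certain colimits, then $F$
itself is the Turaev--Viro theory of $\Phi$ (Theorem~A$'$).

The proof in \cite{FT} reaches the center through the double $F(S^0)$. It
derives the rigidity of $\Phi$ from computations with 3-framings and a
criterion for internal duals. It then obtains two Morita equivalences
involving $F(S^0)$ from the theory of fusion categories. A second doubling,
together with the cobordism hypothesis, shows that the resulting tensor
equivalence respects braidings.

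Our proof works with the object $x=F(+)$ and the 1-morphism
$b=\beta(+)\colon 1\to x$ directly. The category $\Phi=\End(b)$ is rigid
because its objects are 2-morphisms with adjoints. Composition with $b$ is a
functor
\[
  F(\Sb)\simeq\End(\id_x)\longrightarrow Z(\Phi),
\]
which is braided by the axioms of a 3-category. It is the case $f=t=\id_x$ of
a functor from 2-morphisms $f\to t$ to $\Phi$-module maps $fb\to tb$. For
$f=bb^R$ this functor is an equivalence, because $bb^Rb$ is a free module. The
counit $\eps\colon bb^R\to\id_x$ is nonzero, so by semisimplicity the simple
unit of $\End(\id_x)$ is a retract of $\eps\circ\eps^R$. That retraction
carries the equivalence from $bb^R$ to $\id_x$.

We state the theorems in \S\ref{sec:1}, collect some elementary facts in
\S\ref{sec:2}, and give the proofs in \S\ref{sec:3}. We take from \cite{FT}
the setting and the choice of $\Phi$, but we use none of its results.

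The ideas closest to ours come from the theory of condensation. The splitting
of $\eps\circ\eps^R$ is the categorical Schur lemma of Douglas--Reutter
\cite[Proposition~1.2.19]{DR}, in the form given by Johnson-Freyd
\cite[\S2.1]{J}. Lemma~\ref{lem:retract} is an elementary instance of the
principle of Gaiotto and Johnson-Freyd \cite{GJ} that condensations are
absolute colimits. Both are proved below in the cases needed. For the
principle that the bulk is the center of the boundary see
\cite{KK,FSV,KWZ,KZ}, and for fully extended Reshetikhin--Turaev theories
see~\cite{FST}.

\section{Background and statement of the theorems}\label{sec:1}

\subsection{Terminology}\label{sub:terms}

The ground field is $\CC$. Write $\FS$ for the 2-category of finite
semisimple categories, linear functors, and natural transformations. As in
\cite{FT}, a \emph{fusion category} is a rigid monoidal object of $\FS$, and
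its unit need not be simple. Fusion categories form a symmetric monoidal
3-category $\Fus$ \cite{DSS}, in which a 1-morphism $\Phi\to\Xi$ is a finite
semisimple $(\Xi,\Phi)$-bimodule category. The \emph{Drinfeld center}
$Z(\Phi)$ consists of objects $s\in\Phi$ equipped with isomorphisms
$\gamma_a\colon s\cdot a\to a\cdot s$ that are natural and multiplicative in
$a\in\Phi$. Its braiding is given by~$\gamma$.

Throughout, $\sC$ is a symmetric monoidal 3-category and
$\sD=\sC^{\mathrm{fd}}$ is its fully dualizable part. Thus objects of $\sD$
have duals, and 1- and 2-morphisms of $\sD$ have both adjoints in $\sD$. We
assume, with \cite{FT}, that \emph{$\Fus$ is a full symmetric monoidal
subcategory of $\sD$}. In particular,
\begin{equation}\label{eq:loop}
  \Omega\sD:=\sD(1,1)=\FS .
\end{equation}

A \emph{theory} is a symmetric monoidal functor $F\colon\bft\to\sC$. A
\emph{boundary theory} for $F$ is an extension of $F$ to the bordism category
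$\bftb$ of \cite[Example~4.3.22]{L}. These bordism categories have duals and
adjoints, so both functors take values in $\sD$. A boundary theory determines
a symmetric monoidal oplax transformation $\beta\colon1\to\tau_{\le2}F$
between functors on 2-framed bordisms; see \cite{JS,St}. It is \emph{nonzero}
if $\beta(Y)\neq0$ for some nonempty closed manifold $Y$ of dimension 1 or~2.

The cobordism hypothesis with singularities \cite[Theorem~4.3.11]{L} says that
$(F,\beta)\mapsto\bigl(F(+),\beta(+)\bigr)$ is a bijection from isomorphism
classes of theories with a boundary theory to isomorphism classes of pairs
$(x,\,b\colon1\to x)$ in $\sD$. A fusion category $\Phi$ and its regular left
module correspond to the \emph{Turaev--Viro theory} $T_\Phi$ and its
\emph{regular} boundary theory. We need this only for Theorem~A$'$.

\subsection{The main theorem}\label{sub:main}

Reshetikhin--Turaev theories are modeled in \cite{FT} by two conditions:
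\begin{enumerate}[label=\textnormal{(\alph*)}]
\item the object $F(S^0)=F(+)\otimes F(+)^\vee$ of $\sC$ is isomorphic to an
object of $\Fus$;
\item the braided tensor category $F(\Sb)$ is an invertible object of the
Morita 4-category $\Alg_2(\Omega\sC)$.
\end{enumerate}

\begin{thmA}
Suppose the theory $F$ satisfies \textnormal{(b)} and has a nonzero boundary
theory $\beta$. Then $\Phi=\End_{\sD}\bigl(\beta(+)\bigr)$ is a fusion
category, and there is a braided tensor equivalence $F(\Sb)\simeq Z(\Phi)$.
\end{thmA}

\noindent
This is \cite[Theorem~A]{FT} with hypothesis (a) deleted. Its refinement
requires the following condition, also from \cite{FT}.

\begin{definition}\label{def:cocomplete}
$\sC$ is \emph{fusion tensor cocomplete} if for every fusion category $E$,
every left $E$-module $M$ in a 2-category $\sC(u,v)$, and every right
$E$-module $N$ in $\Omega\sC$, the bar construction has a colimit
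$N\boxtimes_EM$ in $\sC(u,v)$, and these colimits are preserved by composition
with 1-morphisms on either side.
\end{definition}

\begin{thmAp}
Suppose moreover that $F$ satisfies \textnormal{(a)} and that $\sC$ is fusion
tensor cocomplete. Then there is an isomorphism $T_\Phi\cong F$ which carries
the regular boundary theory to $\beta$.
\end{thmAp}

\begin{remark}
The proof of Theorem~A uses the inclusion $\Fus\subset\sD$ only through
\eqref{eq:loop}. It uses (b) only to see that the unit of $F(\Sb)$ is simple.
\end{remark}

\section{Preliminaries}\label{sec:2}

\subsection{Morphism categories}\label{sub:hom}

For parallel 1-morphisms $f,g$ of $\sD$, let $\Hom(f,g)$ be the category of
2-morphisms $f\to g$ in $\sD$. Juxtaposition denotes composition of
1-morphisms and whiskering, and $\circ$ denotes composition of 2-morphisms.
Every tricategory is equivalent to a Gray category \cite{GPS}, so we suppress
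all constraints except the \emph{interchanger}
\[
  \sigma_{s,a}\colon (f'a)\circ(sm)\iso(sm')\circ(fa),
  \qquad s\colon f\to f',\quad a\colon m\to m'.
\]
It is natural and multiplicative in each of $s$ and $a$, and it is compatible
with whiskering. We give $\End(f)$ the tensor product
\[
  a\cdot a'=a'\circ a .
\]
With this order the regular left module over a fusion category $\Phi$ has
endomorphism category $\Phi$. The interchanger is a braiding on each
$\End(\id_x)$.

If $f^R$ is right adjoint to $f$, with unit $\eta$ and counit $\eps$, there are
the usual equivalences
\begin{align}
  \Hom(fg,h)&\iso\Hom(g,f^Rh), & s&\longmapsto(f^Rs)\circ(\eta g),
  \label{eq:adj1}\\
  \Hom(gf^R,h)&\iso\Hom(g,hf), & s&\longmapsto(sf)\circ(g\eta).
  \label{eq:adj2}
\end{align}
The inverse of \eqref{eq:adj1} is $z\mapsto(\eps h)\circ(fz)$. We identify
$V\in\FS=\sD(1,1)$ with $\Hom(\Vect,V)$, and write $\Fun$ for categories of
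linear functors.

\begin{lemma}\label{lem:hom}
\
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every $\Hom(f,g)$ is finite semisimple, and every $\End(f)$ is rigid.
\item For $m,n\in\sD(1,v)$ and $V\in\FS$, the following functor is an
equivalence:
\[
  \Hom(mV,n)\longrightarrow\Fun\bigl(V,\Hom(m,n)\bigr),\qquad
  s\longmapsto\bigl(\xi\mapsto s\circ(m\xi)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sD(u,v)\simeq\sD(1,v\otimes u^\vee)$, we may assume in (i) that $f$ and
$g$ have source $1$. Then \eqref{eq:adj1} gives $\Hom(f,g)\simeq f^Rg$, which
lies in $\FS$ by \eqref{eq:loop}. The two adjoints of a 2-morphism $f\to f$
are its two duals in $\End(f)$. In (ii), \eqref{eq:adj1} identifies the
functor with $\Hom(V,m^Rn)\to\Fun(V,m^Rn)$, which is an equivalence by
\eqref{eq:loop}.
\end{proof}

Scalars act on 3-morphisms through $\otimes$, so they commute with all
compositions and tensor products. Composition with a 2-morphism has adjoints
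and is therefore additive. Whiskering is additive too, since by adjunction it
is composition with a unit. So all these functors are linear. Call a
1-morphism $f$ \emph{zero} if $\id_f$ is a zero object of $\End(f)$. A
composite or tensor product with a zero factor is zero.

\subsection{Two facts about bordisms}\label{sub:bord}

The next two lemmas translate Theorem~A into algebra. Let $F$ be a theory and
put $x=F(+)$. The braided structure on $F(\Sb)$ comes from planar disks with
holes, carrying the constant framing. The product is the pair of pants, and
the braiding is the half-turn which exchanges its two holes.\footnote{The
sense of the half-turn is a convention. We take the one that matches $\sigma$
in the proof below, so that $T_\Phi(\Sb)\simeq Z(\Phi)$. The opposite choice
replaces $\Phi$ by its monoidal opposite in Theorem~A.} The first lemma is
well known; compare \cite[\S3.2.2]{DSS} and the introduction to \cite{FST}.

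\begin{lemma}\label{lem:circle}
There is a braided tensor equivalence $F(\Sb)\simeq\End(\id_x)$.
\end{lemma}

\begin{proof}
The square with its constant framing is the identity 2-morphism of $\id_+$.
Remove $k$ open disks and regard their boundaries as incoming. This gives a
2-morphism $Q_k\colon(\Sb)^{\amalg k}\amalg\id_+\to\id_+$. Define
\[
  \omega\colon F(\Sb)\longrightarrow\End(\id_x),\qquad
  \omega(z)=F(Q_1)\circ(z\otimes\id_{\id_x}).
\]
One obtains $Q_k$ either by stacking $k$ copies of $Q_1$ or by gluing a disk
with $k$ holes into $Q_1$. The cases $k=0,2$ give $\omega$ its unit and tensor
constraints, and $k=3$ gives their associativity. The two directions of the
square are the two directions of composition. So the interchanger of $Q_1$
with itself places the two holes in adjacent columns and slides them past each
other vertically. This is the half-turn, and hence $\omega$ is braided.

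Let $c\colon\emptyset\to+\amalg-$ be the coevaluation arc. Duality identifies
$\End(\id_x)$ with $\End\bigl(F(c)\bigr)$, and it replaces $Q_1$ by the
identity bordism of $c$ with one disk removed. The unit of $c\dashv c^R$ is a
disk with boundary $c^Rc=\Sb$. Let $\eps_c$ be the counit. The triangle
identity says that $\eps_cc\colon cc^Rc\to c$ becomes $\id_c$ when this disk is
glued in. In other words, $\eps_cc$ is also $\id_c$ with one disk removed. Thus
$\omega$ becomes $z\mapsto F(\eps_cc)\circ\bigl(F(c)z\bigr)$. This is the
inverse of the equivalence
$\End\bigl(F(c)\bigr)\simeq\Hom\bigl(\Vect,F(c^Rc)\bigr)$ of \eqref{eq:adj1}.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $\beta$ is a nonzero boundary theory, then the 1-morphism $\beta(+)$ is
nonzero.
\end{lemma}

\begin{proof}
Suppose $\beta(+)$ is zero. Cut a nonempty closed 1-manifold $Y$ as
$\emptyset\xrightarrow{Y_1}P\xrightarrow{Y_2}\emptyset$, where $P$ contains the
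point $+$. The 2-morphism $\beta(Y)$ factors through the 1-morphism
$F(Y_2)\beta(P)$, which is zero because $\beta(+)$ is a tensor factor of
$\beta(P)$. So $\beta(Y)=0$. Next cut a nonempty closed surface $\Sigma$ as
$\emptyset\xrightarrow{\Sigma_1}Y\xrightarrow{\Sigma_2}\emptyset$ with $Y$
nonempty. Then $\beta(\Sigma)$ factors through the vector space
$F(\Sigma_2)\bigl(\beta(Y)\bigr)=0$.
\end{proof}

\subsection{A lemma on retracts}\label{sub:retract}

\begin{lemma}\label{lem:retract}
Let $G\colon\sK\to\sL$ be a functor of 2-categories. Let $e\colon p\to f$ and
$d\colon f\to p$ be 1-morphisms of $\sK$ such that $\id_f$ is a retract of
$e\circ d$, and let $t$ be an object such that idempotents split in
$\sK(f,t)$. If $G\colon\sK(p,t)\to\sL(Gp,Gt)$ is an equivalence, then so is
$G\colon\sK(f,t)\to\sL(Gf,Gt)$.
\end{lemma}

\begin{proof}
Choose $\id_f\xrightarrow{\,i\,}e\circ d\xrightarrow{\,j\,}\id_f$ with composite
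the identity. By the interchange law, every morphism $\theta\colon s\to s'$ of
$\sK(f,t)$ equals the composite
\begin{equation}\label{eq:recover}
  s\xrightarrow{\;s\circ i\;}s\circ e\circ d
   \xrightarrow{\;(\theta\circ e)\circ d\;}s'\circ e\circ d
   \xrightarrow{\;s'\circ j\;}s'.
\end{equation}
The same formula holds in $\sL(Gf,Gt)$, with $Ge,Gd,Gi,Gj$ in place of
$e,d,i,j$.

\emph{Faithful.} By hypothesis $G\theta$ determines $\theta\circ e$, and by
\eqref{eq:recover} this determines $\theta$.

\emph{Full.} Given $\psi\colon Gs\to Gs'$, write $\psi\circ Ge=G\tau$ with
$\tau\colon s\circ e\to s'\circ e$. Substitute $\tau$ for $\theta\circ e$ in
\eqref{eq:recover}. The result is a morphism $s\to s'$ with image $\psi$.

\emph{Essentially surjective.} Given $S\colon Gf\to Gt$, choose
$s\colon p\to t$ with $Gs\cong S\circ Ge$. Then $S$ is a retract of
$S\circ Ge\circ Gd\cong G(s\circ d)$. By full faithfulness the corresponding
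idempotent comes from an idempotent of $s\circ d$. The latter splits, and $G$
sends its image to an object isomorphic to $S$.
\end{proof}

\section{Proofs}\label{sec:3}

\subsection{Proof of Theorem A}\label{sub:A}

Let $b\colon1\to x$ be a 1-morphism of $\sD$. Let $\eta$ and $\eps$ be the unit
and counit of $b\dashv b^R$, and put $\Phi=\End(b)$.

\begin{definition}
A \emph{$\Phi$-module} in $\sD(1,v)$ is a 1-morphism $m\colon1\to v$ together
with a linear monoidal functor $\Phi\to\End(m)$, written $a\mapsto a_m$. For
modules $m$ and $n$, the category $\Hom_\Phi(m,n)$ has as objects the
2-morphisms $s\colon m\to n$ equipped with isomorphisms
$\gamma_a\colon a_n\circ s\to s\circ a_m$ that are natural and multiplicative
in $a$. Its morphisms are the 3-morphisms which commute with $\gamma$.
\end{definition}

For $f\colon x\to v$, the composite $fb$ is a $\Phi$-module by $a\mapsto fa$.
This defines a functor of 2-categories from $\sD(x,v)$ to $\Phi$-modules in
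$\sD(1,v)$, given on morphism categories by
\begin{equation}\label{eq:G}
  G\colon\Hom(f,t)\longrightarrow\Hom_\Phi(fb,tb),\qquad
  s\longmapsto(sb,\sigma_{s,-}).
\end{equation}

\begin{proposition}\label{prop:main}
If $b$ is nonzero and the unit $\mathbf 1$ of $\End(\id_x)$ is simple, then
\eqref{eq:G} is an equivalence for all $f,t\colon x\to v$ in $\sD$.
\end{proposition}

\noindent
Two lemmas supply the hypotheses of Lemma~\ref{lem:retract}.

\begin{lemma}\label{lem:free}
The functor \eqref{eq:G} is an equivalence if $f=mb^R$ for some
$m\colon1\to v$.
\end{lemma}

\begin{proof}
The category $N=\Hom(m,tb)$ is a right $\Phi$-module category by
$\nu\cdot a=(ta)\circ\nu$. By \eqref{eq:adj1}, $a\mapsto(b^Ra)\circ\eta$ is an
equivalence $\Phi\simeq b^Rb$. Hence Lemma~\ref{lem:hom}(ii), with $V=b^Rb$,
gives an equivalence
\[
  \Hom(fb,tb)\iso\Fun(\Phi,N),\qquad s\longmapsto\hat s,\qquad
  \hat s(a)=s\circ(fa)\circ(m\eta).
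\]
It sends $(ta')\circ s$ to the functor $a\mapsto\hat s(a)\cdot a'$, and it sends
$s\circ(fa')$ to the functor $a\mapsto\hat s(a\cdot a')$. A structure $\gamma$
on $s$ is therefore the same as a structure of right module functor on
$\hat s$. Right module functors $\Phi\to N$ are equivalent to $N$ by evaluation
at the unit. So $(s,\gamma)\mapsto s\circ(m\eta)$ is an equivalence
$\Hom_\Phi(fb,tb)\simeq N$. Its composite with $G$ is the equivalence
\eqref{eq:adj2}, so $G$ is an equivalence.
\end{proof}

\begin{lemma}\label{lem:split}
Under the hypotheses of Proposition~\ref{prop:main}, $\mathbf 1$ is a retract
of $\eps\circ\eps^R$.
\end{lemma}

\begin{proof}
Since $(\eps b)\circ(b\eta)\cong\id_b$ is nonzero, $\eps$ is nonzero. The
triangle identity for $\eps\dashv\eps^R$ then shows that the counit
$\eps\circ\eps^R\to\mathbf 1$ is nonzero. The category $\End(\id_x)$ is
semisimple by Lemma~\ref{lem:hom}(i), so a nonzero map to the simple object
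$\mathbf 1$ has a section.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Apply Lemma~\ref{lem:retract} with $\sK=\sD(x,v)$, $p=(fb)b^R$, $e=f\eps$, and
$d=f\eps^R$. Lemma~\ref{lem:split}, whiskered with $f$, gives the retraction.
Lemma~\ref{lem:free} gives the equivalence at $p$. Idempotents split by
Lemma~\ref{lem:hom}(i).
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $x=F(+)$ and $b=\beta(+)$. By Lemma~\ref{lem:nonzero} $b$ is nonzero, and
by Lemma~\ref{lem:hom}(i) $\Phi$ is a fusion category. Identify $B=F(\Sb)$ with
$\End(\id_x)$ by Lemma~\ref{lem:circle}.

By (b), tensoring with $B$ is an autoequivalence of $\Alg_2(\Omega\sC)$ which
takes $\Vect$ to $B$. It identifies the endomorphisms of the threefold
iterated identities of these two objects. These are the natural endomorphisms
of the identity bimodule functors of $\Vect$ and of $B$, namely $\CC$ and
$\End_B(\mathbf 1)$. Hence $\mathbf 1$ is simple.

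Proposition~\ref{prop:main} with $f=t=\id_x$ now gives an equivalence
\[
  G\colon\End(\id_x)\iso\Hom_\Phi(b,b)=Z(\Phi),\qquad
  z\longmapsto(zb,\sigma_{z,-}),
\]
where the equality is the definition of the center. It is monoidal because
$\sigma$ is multiplicative in its first variable. It sends the braiding
$\sigma_{z,z'}$ to $\sigma_{z,z'}b=\sigma_{z,z'b}$, which is the braiding of
$Gz$ with $Gz'$ in $Z(\Phi)$.
\end{proof}

\subsection{Proof of Theorem \texorpdfstring{A$'$}{A'}}\label{sub:Ap}

Keep $x$, $b$, and $\Phi$ as above. Write $y$ for $\Phi$ regarded as an object
of $\Fus$, and let $r\colon1\to y$ be the regular left module, so that
$\End(r)=\Phi$. The category $\End(\id_y)$ of bimodule endofunctors of $\Phi$ is
$Z(\Phi)\simeq B$, so its unit is simple. Thus Proposition~\ref{prop:main}
applies to $r$ as well as to $b$.

We look for an isomorphism $y\to x$ which takes $r$ to $b$. Hypothesis (a)
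produces it up to a multiplicity, and cocompleteness removes the multiplicity.

\begin{lemma}\label{lem:multiple}
There are a category $E=\Vect^{\oplus\ell}$ with $\ell\ge1$, 1-morphisms
$g'\colon y\to x$ and $h'\colon x\to y$ in $\sD$, and isomorphisms of
$\Phi$-modules
\begin{equation}\label{eq:multiple}
  g'r\cong E\otimes b,\qquad h'b\cong E\otimes r,
\end{equation}
where $\Phi$ acts on the right-hand sides through $b$ and $r$.
\end{lemma}

\begin{proof}
Let $b'\colon1\to x^\vee$ be the transpose of $b^R$. It is nonzero, since
$b^Rb\simeq\Phi$ is nonzero. So $E=(b')^Rb'\simeq\End(b')$ is equivalent to
$\Vect^{\oplus\ell}$ for some $\ell\ge1$.

For a fusion category $\Xi$, a $\Phi$-module in $\Fus(1,\Xi)$ is by definition
a $(\Xi,\Phi)$-bimodule category. It therefore has the form $wr$ for a
1-morphism $w\colon y\to\Xi$. By (a) and the fullness of $\Fus$, the same holds
for $\Phi$-modules in $\sD(1,x\otimes x^\vee)$. Choose
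$w\colon y\to x\otimes x^\vee$ with $wr\cong b\otimes b'$, where $\Phi$ acts on
the factor $b$. Then $g'=\bigl(\id_x\otimes(b')^R\bigr)w$ satisfies
$g'r\cong E\otimes b$.

Put $h'=(g')^R$. There are equivalences of $(\Phi,\Phi)$-bimodule categories
\[
  \Hom(r,h'b)\simeq\Hom(g'r,b)\simeq\Hom(E\otimes b,b)\simeq
  \Phi^{\oplus\ell}\simeq\Hom(r,E\otimes r),
\]
where $\Phi$ acts through the source and through the target. For a
$\Phi$-module $m$ in $\Fus(1,y)$, the bimodule category $\Hom(r,m)$ is $m$
itself. Hence $h'b\cong E\otimes r$.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Make $E=\Vect^{\oplus\ell}$ a fusion category by the componentwise product.
The right-hand sides of \eqref{eq:multiple} are then free $E$-modules in the
2-categories of $\Phi$-modules. The functors $f\mapsto fr$ and $f\mapsto fb$
into those 2-categories commute with $E\otimes-$, and they are fully faithful
by Proposition~\ref{prop:main}. So $g'$ and $h'$ acquire $E$-module structures
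for which the isomorphisms \eqref{eq:multiple} are $E$-linear. Composing these
isomorphisms gives $g'h'b\cong E\otimes E\otimes b$ and
$h'g'r\cong E\otimes E\otimes r$. By full faithfulness again,
\begin{equation}\label{eq:square}
  g'h'\cong E\otimes E\otimes\id_x,\qquad h'g'\cong E\otimes E\otimes\id_y,
\end{equation}
compatibly with both actions of $E$.

Let $E$ act on $\Vect$ through its first component, and form in $\sC$ the
1-morphisms
\[
  g=\Vect\boxtimes_Eg',\qquad h=\Vect\boxtimes_Eh'.
\]
The bar construction of a free module is split, so
$\Vect\boxtimes_E(E\otimes m)\cong m$ for every 1-morphism $m$. By
Definition~\ref{def:cocomplete}, $\Vect\boxtimes_E-$ commutes with composition.
Applying it twice to \eqref{eq:square} gives $gh\cong\id_x$ and
$hg\cong\id_y$. Applying it once to \eqref{eq:multiple} gives $gr\cong b$. Being
invertible, $g$ lies in $\sD$, and it is an isomorphism of pairs
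$(y,r)\cong(x,b)$. The cobordism hypothesis with singularities now identifies
$T_\Phi$ and its regular boundary theory with $(F,\beta)$.
\end{proof}

\begin{thebibliography}{KWZ}

\bibitem[DR]{DR} C.~L. Douglas and D.~J. Reutter, \emph{Fusion 2-categories and
a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem[DSS]{DSS} C.~L. Douglas, C.~Schommer-Pries, and N.~Snyder,
\emph{Dualizable tensor categories}, Mem. Amer. Math. Soc. \textbf{268} (2020),
arXiv:1312.7188.

\bibitem[FST]{FST} D.~S. Freed, C.~I. Scheimbauer, and C.~Teleman, \emph{Fully
local Reshetikhin--Turaev theories}, arXiv:2601.05518.

\bibitem[FSV]{FSV} J.~Fuchs, C.~Schweigert, and A.~Valentino,
\emph{Bicategories for boundary conditions and for surface defects in 3-d TFT},
Comm. Math. Phys. \textbf{321} (2013), arXiv:1203.4568.

\bibitem[FT]{FT} D.~S. Freed and C.~Teleman, \emph{Gapped boundary theories in
three dimensions}, Comm. Math. Phys. \textbf{388} (2021), arXiv:2006.10200.

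\bibitem[GJ]{GJ} D.~Gaiotto and T.~Johnson-Freyd, \emph{Condensations in higher
categories}, arXiv:1905.09566.

\bibitem[GPS]{GPS} R.~Gordon, A.~J. Power, and R.~Street, \emph{Coherence for
tricategories}, Mem. Amer. Math. Soc. \textbf{117} (1995).

\bibitem[J]{J} T.~Johnson-Freyd, \emph{On the classification of topological
orders}, Comm. Math. Phys. \textbf{393} (2022), arXiv:2003.06663.

\bibitem[JS]{JS} T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural
transformations, twisted quantum field theories, and ``even higher'' Morita
categories}, Adv. Math. \textbf{307} (2017).

\bibitem[KK]{KK} A.~Kitaev and L.~Kong, \emph{Models for gapped boundaries and
domain walls}, Comm. Math. Phys. \textbf{313} (2012).

\bibitem[KWZ]{KWZ} L.~Kong, X.-G. Wen, and H.~Zheng, \emph{Boundary-bulk
relation in topological orders}, arXiv:1702.00673.

\bibitem[KZ]{KZ} L.~Kong and H.~Zheng, \emph{Categories of quantum liquids I},
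arXiv:2011.02859.

\bibitem[L]{L} J.~Lurie, \emph{On the classification of topological field
theories}, Current Developments in Mathematics 2008, Int. Press, 2009,
arXiv:0905.0465.

\bibitem[St]{St} W.~Stewart, \emph{Relative dualizability and the cobordism
hypothesis for defects}, arXiv:2609.32723.

\end{thebibliography}

\end{document}
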